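\documentclass{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal Streaming Hardness of Finding Cliques in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The random graph $G(n,1/2)$ has cliques of size about $2\log_2 n$, and the greedy algorithm finds one of size about $\log_2 n$. Karp asked whether an efficient algorithm can do better by a constant factor. We settle the version of this question for \emph{streaming algorithms}, which read the whole graph repeatedly and have unlimited time but limited memory. If the product of the memory and the number of passes is at most $n^\delta$, then no algorithm finds a clique of size $(1+\delta/2+\eps)\log_2 n$, whatever the order of the stream. One pass attains the constant $1+\delta/2$ when the graph arrives vertex by vertex, and three passes attain it in every order when $\delta\ge1$. In particular, greedy is asymptotically optimal among algorithms with $n^{o(1)}$ memory and passes. The same bound holds for adaptive linear queries, which extends the leading term of a recent result of Roy Choudhury and Rao on edge queries. The proof adapts the forbidden structures that Wein introduced for low-degree polynomials.
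\end{abstract}

\section{Introduction}

We study the task of finding a large clique in the Erd\H{o}s--R\'enyi graph $G(n,1/2)$. With high probability the largest clique has $(2+o(1))\log n$ vertices~\cite{BE,Mat}, where logarithms are in base~2. The greedy algorithm scans the vertices once and keeps each one that is adjacent to all those kept so far. It finds a clique of size $(1+o(1))\log n$~\cite{GM}. Karp~\cite{Karp} asked whether size $(1+\eps)\log n$ can be reached in polynomial time, and this remains open. Negative answers are known for several classes of algorithms, including the Metropolis process~\cite{Jer}, low-degree polynomials~\cite{Wein,HS}, and online algorithms~\cite{GKW}. These results constrain how an algorithm behaves: it must make local moves, or be insensitive to noise, or commit irrevocably to its choices.

A second line of work places no constraint on behavior and limits a resource instead. Feige, Gamarnik, Neeman, R\'acz and Tetali~\cite{FGNRT} allowed unlimited computation but only $n^\delta$ queries to the adjacency matrix, where $1\le\delta<2$. They observed that a greedy phase followed by exhaustive search finds a clique of size $(1+\delta/2-o(1))\log n$, and asked whether this is optimal. After partial results in~\cite{CFGH,AHHM,FF,CP}, Roy Choudhury and Rao~\cite{RR} recently determined the optimum for adaptive edge queries up to an additive $O(\log\log n)$. An algorithm in that model never sees most of its input.

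In this work the algorithm sees the entire graph, possibly many times, and the limited resource is \emph{memory}. This is the multi-pass streaming model. It is a natural setting for Karp's question, since greedy is itself a one-pass algorithm with $O(\log^2 n)$ bits of memory. Streaming lower bounds for cliques are known for worst-case graphs~\cite{HSSW,CDK,Did} and for planted cliques~\cite{RWYZ}. Those results concern specially constructed or planted inputs, and we know of no earlier bound below $2\log n$ for multi-pass streaming algorithms on $G(n,1/2)$ itself. We determine the optimal tradeoff between memory and clique size, with no stability assumption and no unproved hypothesis.

\subsection{Main Results}

A \emph{pair} is a two-element subset of $[n]$, and we identify a graph with its set of edges. An \emph{order} is an enumeration $e_1,\dots,e_N$ of the $N=\binom n2$ pairs. The \emph{vertex-arrival order} sorts the pairs by their larger endpoint.

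\begin{definition}\label{def:stream}
Fix an order. An \emph{$r$-pass algorithm with $s$ bits of memory} maintains a state in $\{0,1\}^s$ while reading the bits $\mathbf 1_{e_1\in G},\dots,\mathbf 1_{e_N\in G}$, in this order, $r$ times over. Each new state is an arbitrary function of the previous state, the current bit, the position in the stream, the pass number, and a random seed independent of $G$. The output is a vertex set determined by the final state and the seed.
\end{definition}

\noindent The algorithm may depend on $n$ and on the order, and it is not charged for computation or randomness.

\begin{theorem}[Impossibility]\label{thm:lower}
For every $\eps>0$ there is $c>0$ such that the following holds for every $\delta\in(0,2)$ and all sufficiently large $n$. Fix any order and any $r$-pass algorithm with $s$ bits of memory, where $rs\le n^\delta$. On input $G\sim G(n,1/2)$, the output is a clique of size at least $(1+\delta/2+\eps)\log n$ with probability at most $2^{-c\log^2 n}$.
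\end{theorem}

\begin{theorem}[Achievability]\label{thm:upper}
Fix $\eps>0$ and $\delta\in(0,2)$. On input $G\sim G(n,1/2)$, a clique of size at least $(1+\delta/2-\eps)\log n$ can be found with probability $1-o(1)$
\begin{enumerate}
\item[(a)] in one pass with $n^\delta$ bits of memory, in the vertex-arrival order;
\item[(b)] in three passes with $O(n^\delta)$ bits of memory, in any order, provided $\delta\ge1$.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm:lower} is the main contribution. Theorem~\ref{thm:upper} only implements the algorithms of~\cite{FGNRT} on a stream.

Our proof also covers a general query model. A \emph{$b$-bit linear query} specifies a commutative monoid with at most $2^b$ elements, together with an element $a_e$ for each pair $e$. The answer is $\sum_{e\in G}a_e$.

\begin{theorem}[Linear queries]\label{thm:linear}
The conclusion of Theorem~\ref{thm:lower} holds for every randomized algorithm that makes $Q$ adaptive $b$-bit linear queries, where $Qb\le n^\delta$.
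\end{theorem}

\begin{remark}
Theorems~\ref{thm:lower} and~\ref{thm:upper} give three thresholds of particular interest. With $n^{o(1)}$ memory and passes, no order allows cliques of size $(1+\eps)\log n$, so Karp's question has a negative answer. In the semi-streaming regime of $n\,\mathrm{polylog}(n)$ memory, with any number of passes between $3$ and $n^{o(1)}$, the threshold is $\frac32\log n$ in every order. Finally, a clique of size $(2-o(1))\log n$ requires $rs\ge n^{2-o(1)}$.
\end{remark}

\begin{remark}
By averaging, Theorem~\ref{thm:lower} applies to a random order that is independent of $G$. It therefore covers algorithms that receive only the edges of $G$, in a uniformly random order that is kept across passes.
\end{remark}

\begin{remark}
Linear queries with $b=O(\log n)$ include edge queries and cut queries. They also include the number of edges in an arbitrary set of pairs, the parity of this number, and whether it is zero. For $\delta\ge1$, Theorem~\ref{thm:linear} shows that none of these improves on single edge queries to leading order. For edge queries alone the result of~\cite{RR} is more precise, and we do not use it.
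\end{remark}

\subsection{Proof Techniques}

Our starting point is Wein's proof~\cite{Wein} that low-degree polynomials are half-optimal for independent sets, which builds on the overlap gap method of~\cite{GS,RV,GJW}. His forbidden structure is a long sequence of solutions in which each contributes a batch of new vertices. We call such a sequence a \emph{ladder}. Each rung imposes more new constraints than its entropy can pay for, so the first moment method excludes long ladders. On the other hand, a successful algorithm yields a ladder: one follows an interpolation path of inputs and greedily selects outputs that have enough new vertices.

In~\cite{Wein} the second half of this argument uses the stability of the algorithm. A streaming algorithm can compute parities, so it need not be stable. Instead we cut the stream into a constant number of blocks, one per player, and view the algorithm as a communication protocol. The cuts are placed so that each player holds few pairs of the output clique. These positions depend on the output, but there are only polynomially many choices, so a union bound suffices. The rest of the proof has three steps.

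\emph{Interpolation.} We refine the protocol so that at each moment a small set $H$ of edges has been disclosed, and no set of other pairs is unusually likely to be present. This is a one-sided form of the density-restoring partition of G\"o\"os, Pitassi and Watson~\cite{GPW}. We stop when a small but positive fraction of the output clique remains undisclosed. A similar stopping rule appears in~\cite{FGNRT}.

\emph{Forbidden structures.} A player chooses what to disclose after seeing its input, so $H$ must be treated as adversarial. We prove that \emph{no} set of about $n^\delta$ pairs nearly covers many cliques of size $(1+\delta/2+\eps)\log n$ (Proposition~\ref{prop:forbid}). In a large family of such cliques, a typical member splits into a popular part $D$ and a varying part $R$. Ladders give
\[
|D|+|R|/2\lesssim\log n\qquad\text{and}\qquad |R|\lesssim\delta\log n,
\]
so that $|D|+|R|\lesssim(1+\delta/2)\log n$. The second bound uses ladders of polynomial length at several scales. We organize these with the deletion method of R\"odl and Ruci\'nski~\cite{RoRu}, after decorrelating the vertices by the pinning argument of~\cite{Mon,RT}.

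\emph{Stability.} It follows that, at the stopping time, resampling one player's input can essentially change only the vertices at which that player holds many pairs. Thus the landscape supplies the stability that the algorithm lacks. We choose two players and resample each of them many times. This produces two ladders whose vertex sets are almost completely joined to each other, which is impossible in $G(n,1/2)$.

\subsection{Extensions and Future Directions}

Our argument needs the players to hold disjoint sets of pairs. It does not cover streams that list every edge at both of its endpoints, or streams whose order changes between passes, and it would be interesting to treat these. For $\delta<1$ the bound is attained in the vertex-arrival order, but we expect the threshold for a random order to be smaller. We have not tried to sharpen the error term $\eps\log n$. Finally, our results say nothing about polynomial-time algorithms that store the whole graph, for which Karp's question remains open.

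\subsection*{Notation}

We write $L=\log n$, and entropy is measured in bits. The \emph{pairs of} a vertex set $S$ are its two-element subsets. Asymptotic notation refers to $n\to\infty$ with $\eps$, $\delta$ and all constants derived from them held fixed. We assume throughout that $n$ is sufficiently large in terms of these constants.

\section{Proof of Impossibility}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:linear}. We may assume $\eps\le1/2$. Let $k=\lceil(1+\delta/2+\eps)L\rceil$, so that $L<k\le3L$. Fix the constants
\begin{equation}\label{eq:const}
\eta=\frac{\eps^2}{100},\qquad P=\lceil10^6\eta^{-5}\rceil,\qquad \kappa=\frac{\eta}{32P},\qquad m=\lceil400\kappa^{-2}\rceil,\qquad \xi=\frac{\kappa}{8m^2}.
\end{equation}

Partition the pairs into sets $E_1,\dots,E_P$. Player $j$ \emph{holds} the pairs in $E_j$ and receives the input $G\cap E_j$. In a \emph{protocol}, the players write bits on a common board. The board so far determines who writes next, and the next bit is a function of the board and the writer's input. The output is a $k$-set $K\subseteq[n]$ determined by the final board. Call a $k$-set \emph{balanced} if each player holds at most $5L^2/P$ of its pairs. Both theorems will follow from the next statement.

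\begin{theorem}\label{thm:protocol}
For every partition $E_1,\dots,E_P$ and every protocol that writes at most $Pn^\delta$ bits, the output is a balanced clique of $G\sim G(n,1/2)$ with probability at most $2^{-\xi L^2}$.
\end{theorem}

\subsection{Interpolation Path}

Our path is a decreasing sequence of product sets containing the input.

\begin{definition}\label{def:cell}
A \emph{cell} is a nonempty product $\cA_1\times\dots\times\cA_P$, where $\cA_j$ is a family of subsets of $E_j$, together with a set $H$ of \emph{disclosed} pairs, such that:
\begin{itemize}
\item every graph in the product contains $H$;
\item for each $j$ and each $U\subseteq E_j\setminus H$, a uniformly random member of $\cA_j$ contains $U$ with probability at most $2^{-|U|/2}$.
\end{itemize}
\end{definition}

\noindent Conditioned on $G$ lying in a given cell, the players' inputs are independent and uniform on the families $\cA_j$.

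\begin{lemma}\label{lem:path}
For any protocol that writes exactly $C$ bits, there are successively finer partitions $\cP_0,\dots,\cP_C$ of the set of all graphs into cells with the following properties. Here $H_t$ is the disclosed set of the cell of $\cP_t$ that contains $G$.
\begin{enumerate}
\item[(i)] The first $t$ bits on the board are constant on each cell of $\cP_t$.
\item[(ii)] $\emptyset=H_0\subseteq H_1\subseteq\dots\subseteq H_C$, and each $H_t\setminus H_{t-1}$ is held by a single player.
\item[(iii)] $\prob[|H_C|>2CL^3]\le2C\cdot2^{-L^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP_0$ consist of a single cell with $H=\emptyset$. Given a cell of $\cP_{t-1}$, let $j$ be the next writer, and split $\cA_j$ into two families according to the bit written. Each of these is partitioned as follows.

While the remaining family $\cA'$ is nonempty, choose an inclusion-maximal set $U\subseteq E_j\setminus H$ that is contained in at least a $2^{-|U|/2}$ fraction of the members of $\cA'$. Such a set exists, since the empty set has this property. Remove the members containing $U$ from $\cA'$. They form a part, to which we attach the disclosed set $H\cup U$. By maximality of $U$, replacing $\cA_j$ with this part gives a cell. This defines $\cP_t$ and proves (i) and (ii).

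Call step $t$ \emph{unlucky} if the part containing $G\cap E_j$ was removed at a time when $|\cA'|\le2^{-L^3}|\cA_j|$. In each of the two families, such parts have total size at most $2^{-L^3}|\cA_j|$. Hence each step is unlucky with probability at most $2\cdot2^{-L^3}$. If no step is unlucky, the final cell has measure at least $2^{-CL^3-|H_C|/2}$. Its measure is also at most $2^{-|H_C|}$, because all its graphs contain $H_C$. Therefore $|H_C|\le2CL^3$.
\end{proof}

We now describe where the path is stopped. For a $k$-set $K$, let
\[
K_j=\{v\in K:\ \text{player $j$ holds more than $\eta L$ of the pairs of $K$ that contain $v$}\}.
\]

\begin{definition}\label{def:crit}
Let $H$ be a set of pairs and let $i\ne j$. A $k$-set $K$ is \emph{$(H,i,j)$-critical} if
\begin{enumerate}
\item[(i)] at most $\eta L^2$ pairs of $K$ lie outside $H$;
\item[(ii)] each of $E_i\setminus H$ and $E_j\setminus H$ contains at least $8\kappa L^2$ pairs of $K$;
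\item[(iii)] $|K_i|,|K_j|\le\eps L/2$ and $|K_i\cap K_j|\le\kappa L$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:crit}
Let $H_0,\dots,H_C$ satisfy Lemma~\ref{lem:path}(ii). If $K$ is balanced and at most $\eta L^2$ of its pairs lie outside $H_C$, then $K$ is $(H_t,i,j)$-critical for some $1\le t\le C$ and $i\ne j$.
\end{lemma}

\begin{proof}
Let $t$ be the first time at which at most $\eta L^2$ pairs of $K$ lie outside $H_t$. Then $t\ge1$. One step discloses at most $5L^2/P\le\eta L^2/2$ pairs of $K$, so more than $\eta L^2/2$ of them lie outside $H_t$.

Call a player \emph{active} if it holds at least $8\kappa L^2=\eta L^2/(4P)$ of these undisclosed pairs. The active players together hold more than $\eta L^2/4$ of them, so there are at least $\eta P/20\ge2$ active players. They form at least $\eta^2P^2/800$ ordered couples $(i,j)$ with $i\ne j$. Each vertex belongs to at most $3/\eta$ of the sets $K_j$, so $\sum_{i\ne j}|K_i\cap K_j|\le27L/\eta^2$. Some two active players therefore satisfy
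\[
|K_i\cap K_j|\le\frac{21600\,L}{\eta^4P^2}\le\kappa L .
\]
Finally, balance gives $|K_j|\le10L/(\eta P)\le\eps L/2$ for every $j$.
\end{proof}

\subsection{Forbidden Structures}

The main result of this subsection says that a sparse set $H$ cannot nearly cover many large cliques. We allow a fixed set $F$ of pairs to be exempt from the clique requirement. Later $F$ will be the set of pairs held by one player.

\begin{definition}\label{def:adm}
Let $F$ and $H$ be sets of pairs. A set $S\subseteq[n]$ is \emph{$(F,H)$-admissible} in $G$ if
\begin{enumerate}
\item[(i)] $(1+\delta/2+\eps/2)L\le|S|\le3L$, and every pair of $S$ outside $F$ is an edge of $G$;
\item[(ii)] each vertex of $S$ lies in at most $\eta L$ pairs of $S$ that belong to $F$;
\item[(iii)] at most $\eta L^2$ pairs of $S$ lie outside $H$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:forbid}
Fix a set $F$ of pairs. With probability at least $1-2^{-L^2}$, the following holds simultaneously for all sets $H$ of at most $n^\delta L^4$ pairs: there are at most $2^{\xi L^2}$ sets that are $(F,H)$-admissible in $G$.
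\end{proposition}

The proof uses two lemmas. The first is the first moment bound for ladders. Consider an ordered partition $[n]=V_0\cup\dots\cup V_\ell$ with $\ell\ge1$, where empty classes are allowed. Write $V(v)$ for the class of $v$, and $V_{\le g}=V_0\cup\dots\cup V_g$. The \emph{level} of a pair is the larger of the indices of the classes of its endpoints. A pair is \emph{charged} if it has level at least~1 and is not in $F$. Put
\[
N_g=1+|V_{\le g}|\quad(1\le g<\ell),\qquad N_\ell=1+|V_{\le\ell-1}|.
\]
The last class is determined by the others, which is why its size does not enter $N_\ell$.

\begin{lemma}\label{lem:ladder}
For any constants $q\in\mathbb N$ and $\sigma\in(0,1)$ there is $\beta\in(0,\sigma]$ such that, for any fixed $F$, the following holds with probability at least $1-2^{-L^2}$. For every ordered partition with $1\le\ell\le q$ there are sets $Z_1,\dots,Z_\ell$, where $Z_g$ consists of at most $L^6N_g$ pairs of level $g$, with this property. Suppose that $|S|\le3L$, that all charged pairs of $S$ are edges of $G$, and that at most $\beta L^2$ of them lie in $Z_1\cup\dots\cup Z_\ell$. Then
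\begin{equation}\label{eq:pay}
\#\{\text{charged pairs of }S\}\le\sum_{v\in S}\log|V(v)|+\sigma L^2 .
\end{equation}
\end{lemma}

\noindent We call the members of the sets $Z_g$ the \emph{exceptional} pairs of the partition.

\begin{proof}
A set of at most $3L$ vertices has at most $5L^2$ pairs. The number of ways to select at most $\beta L^2$ of them is at most $\Lambda:=(5e/\beta)^{\beta L^2}$. Choose $\beta$ so small that $\beta+q\beta\log(5e/\beta)\le\sigma/2$.

Fix a partition. A \emph{$g$-pattern} $(S,\Gamma)$ consists of a set $S\subseteq V_{\le g}$ with $|S|\le3L$, and a set $\Gamma$ of charged pairs of $S$ that omits at most $\beta L^2$ of them. Its \emph{weight} is
\[
2^{|\Gamma|}\prod_{v\in S}|V(v)|^{-1}.
\]
It \emph{survives} if $\Gamma\subseteq G\setminus(Z_1\cup\dots\cup Z_g)$. Let $\Sigma_g$ be the total weight of the surviving $g$-patterns. The empty pattern gives $\Sigma_g\ge1$. For any set $V$ we have $\sum_{S\subseteq V}|V|^{-|S|}\le3$, and so $\Sigma_0\le3$. We construct the sets $Z_g$ in turn, aiming for
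\begin{equation}\label{eq:step}
\Sigma_g\le6\Lambda\,\Sigma_{g-1}.
\end{equation}
The set $Z_g$ will depend only on $V_0,\dots,V_g$, on whether $g=\ell$, and on the edges inside $V_{\le g}$.

Condition on the edges inside $V_{\le g-1}$, which determine $Z_1,\dots,Z_{g-1}$. A \emph{candidate} is a $g$-pattern whose restriction to $V_{\le g-1}$ survives. Its \emph{new pairs} are the pairs of level $g$ in $\Gamma$, and it is \emph{present} if they are all edges. The probability of being present cancels the factor that the new pairs contribute to the weight. Summing over the vertices in $V_g$ and the omitted pairs of level $g$, we find that the present candidates have expected total weight at most $\mu:=3\Lambda\Sigma_{g-1}$.

Let $M=N_g\lceil L^3\rceil$. A \emph{ladder} is a sequence of $M$ present candidates whose sets of new pairs are pairwise disjoint. Its weight is the product of their weights. By independence, the ladders have expected total weight at most $\mu^M$. By Markov's inequality, their total weight is at most $(2\mu)^M$, except with probability $2^{-M}$.

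Suppose that for every set $Z$ of at most $5L^2M$ pairs of level $g$, the present candidates whose new pairs avoid $Z$ have total weight more than $2\mu$. Build ladders one rung at a time, taking $Z$ to be the set of new pairs used so far. This gives ladders of total weight more than $(2\mu)^M$. Hence, except with probability $2^{-M}$, some $Z$ of size at most $5L^2M\le L^6N_g$ leaves weight at most $2\mu$. Let $Z_g$ be the first such set in a fixed enumeration, which gives~\eqref{eq:step}. If there is none, declare failure and put $Z_g=\emptyset$.

For a given value $N_g=h$, there are at most $2q((q+1)n)^{h-1}$ choices for the part of the partition on which step $g$ depends, counting all $g$. The probability of any failure, over all partitions, is therefore at most
\[
\sum_{h\ge1}2q((q+1)n)^{h-1}2^{-hL^3}\le2^{-L^2}.
\]
If there is no failure, then $\Sigma_\ell\le3(6\Lambda)^q$ for every partition. Given $S$ as in the statement, let $\Gamma$ be its set of charged pairs that are not exceptional. Then $(S,\Gamma)$ survives, so its weight is at most $3(6\Lambda)^q$. Taking logarithms and adding back the at most $\beta L^2$ omitted pairs gives~\eqref{eq:pay}.
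\end{proof}

The second lemma is a standard pinning argument~\cite{Mon,RT}.

\begin{lemma}\label{lem:pin}
Let $\cF$ be a nonempty family of nonempty subsets of $[n]$, all of the same size, and let $J\in\mathbb N$. There is a subfamily $\cF'$ with $|\cF'|\ge n^{-J}|\cF|/4$ and the following property. If $S$ is uniform in $\cF'$, and $x,y$ are drawn independently and uniformly from $S$, then their mutual information satisfies $I(x;y)\le2L/J$.
\end{lemma}

\begin{proof}
Draw $S$ uniformly from $\cF$, and then draw $x_1,x_2,\dots$ independently and uniformly from $S$. Let $h_a\in[0,L]$ be the conditional entropy of $x_{a+1}$ given $x_1,\dots,x_a$. By exchangeability,
\[
I(x_{a+1};x_{a+2}\mid x_1,\dots,x_a)=h_a-h_{a+1},
\]
and this is at most $L/J$ for some $0\le a<J$. With probability at least $1/2$, the value of $(x_1,\dots,x_a)$ gives mutual information at most $2L/J$. The values of probability less than $n^{-a}/4$ have total probability less than $1/4$. So we can fix a value of probability at least $n^{-a}/4$ that gives mutual information at most $2L/J$. Given this value, $S$ is uniform on the subfamily $\cF'$ of sets containing $x_1,\dots,x_a$. Moreover $|\cF'|/|\cF|$ is at least the probability of the value.
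\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forbid}]
Let $\sigma=\xi\eta/100$ and $q=\lceil16/\sigma^2\rceil$. Take $\beta$ from Lemma~\ref{lem:ladder}, and let $J=\lceil100q/\beta\rceil$. Fix a graph $G$ that satisfies the conclusion of that lemma. Suppose that some $H$ with $|H|\le n^\delta L^4$ has more than $2^{\xi L^2}$ admissible sets. Keep those of the most common size and apply Lemma~\ref{lem:pin}. This gives a family $\cF'$ with $|\cF'|\ge2^{(\xi-o(1))L^2}$. Let $S,x,y$ be as in that lemma, and write
\[
\pi(v)=\prob[x=v],\qquad\pi(v,w)=\prob[x=v,\ y=w].
\]

\emph{Step 1: two partitions.} Rank the vertices from $1$ to $n$ in decreasing order of $\pi(v)$, so that $\pi(v)\le1/\mathrm{rank}(v)$. For $1\le g\le q$, let $W_g$ consist of the vertices with rank in $(n^{(g-1)/q},n^{g/q}]$, and put the vertex of rank~1 in $W_1$. There are at least $12/\sigma$ integers in $[3,\sigma q]$. So one of them, say $g_0$, satisfies $\prob[x\in W_{g_0+1}]\le\sigma/12$.

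Let $V_0=W_1\cup\dots\cup W_{g_0}$, and note that $|V_0|\le n^\sigma$. Call a vertex \emph{light} if it lies in some $W_g$ with $g\ge g_0+2$. We use the \emph{coarse} partition $(V_0,[n]\setminus V_0)$ and the \emph{fine} partition $(V_0,W_{g_0+1},\dots,W_q)$.

\emph{Step 2: a typical member of the family.} Call a pair $\{v,w\}$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $\pi(v,w)>n^{1/q}\pi(v)\pi(w)$;
\item[(b)] it lies in $H$ and $\pi(v,w)<n^{-\delta-1/q}$;
\item[(c)] it is exceptional for the coarse partition and has a light endpoint;
\item[(d)] it is exceptional for the fine partition, both endpoints are light, and (a) fails.
\end{enumerate}
We bound the probability that $\{x,y\}$ is a bad pair of each type.

For (a), let $\iota=\log\frac{\pi(x,y)}{\pi(x)\pi(y)}$. We have $\EE\iota\le2L/J$ and $\EE\max(-\iota,0)\le\EE2^{-\iota}\le1$. By Markov's inequality, $\prob[\iota>L/q]\le2q/J+o(1)$.

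Type (b) has probability at most $2|H|n^{-\delta-1/q}=o(1)$.

For (c), there are at most $2L^6n^{g_0/q}$ exceptional pairs. A light endpoint forces $\pi(v,w)\le n^{-(g_0+1)/q}$, so the probability is $o(1)$.

For (d), at most $2L^6n^{g/q}$ exceptional pairs have $W_g$ as their higher class. Light vertices have rank more than $n^{3/q}$, so each such pair of type (d) satisfies
\[
\pi(v,w)\le n^{1/q}\,n^{-(g-1)/q}\,n^{-3/q}=n^{-(g+1)/q}.
\]
Summing over $g$ again gives probability $o(1)$.

In total, $\{x,y\}$ is a bad pair with probability at most $\beta/20$. The expected number of bad pairs of $S$ is $|S|^2/2$ times this probability, so it is at most $\beta L^2/4$. Also $\EE|S\cap W_{g_0+1}|\le\sigma L/4$. Finally, the number of sets of size at most $3L$ that have at most $\xi L/2$ vertices outside $V_0$ is at most
\[
(n^\sigma+1)^{3L}(n+1)^{\xi L/2}=2^{(3\sigma+\xi/2+o(1))L^2}=o(|\cF'|).
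\]
By Markov's inequality we can therefore fix $S\in\cF'$ that has at most $\beta L^2$ bad pairs, at most $\sigma L$ vertices in $W_{g_0+1}$, and more than $\xi L/2$ vertices outside $V_0$. Let $D=S\cap V_0$, and let $R$ be the set of light vertices of $S$. Then $|R|\ge\xi L/4$ and $|S|\le|D|+|R|+\sigma L$.

\emph{Step 3: $R$ is large.} Apply~\eqref{eq:pay} to $D\cup R$ with the coarse partition. Every charged pair has a light endpoint, so the exceptional ones are bad and the lemma applies. Using Definition~\ref{def:adm}(ii), we get
\[
|R|\Big(|D|+\frac{|R|-1}{2}-\eta L\Big)\le|R|L+|D|\sigma L+\sigma L^2\le|R|L+4\sigma L^2 .
\]
Dividing by $|R|\ge\xi L/4$ gives $|D|+|R|/2\le(1+2\eta)L$. Since $|S|\ge(1+\delta/2+\eps/2)L$, it follows that
\begin{equation}\label{eq:Rlarge}
|R|\ge(\delta+\eps-6\eta)L .
\end{equation}

\emph{Step 4: $R$ is small.} Let $R_1$ consist of the vertices of $R$ with rank more than $n^{\delta/2+1/q}$, and let $R_2=R\setminus R_1$. If a pair of $R_1$ is not of type (a), then $\pi(v,w)<n^{-\delta-1/q}$. Thus every pair of $R_1$ is bad or lies outside $H$. This gives $\binom{|R_1|}{2}\le(\beta+\eta)L^2\le2\eta L^2$, and hence $|R_1|\le\eps L/4$. By~\eqref{eq:Rlarge},
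\begin{equation}\label{eq:R2}
|R_2|\ge(\delta+\eps/2)L .
\end{equation}

Now apply~\eqref{eq:pay} to $R_2$ with the fine partition. Its exceptional pairs are bad, being of type (a) or (d). Each vertex of $R_2$ lies in a class of size at most $n^{\delta/2+2/q}$. Therefore
\[
\tfrac12|R_2|\big(|R_2|-1-\eta L\big)\le|R_2|(\delta/2+2/q)L+\sigma L^2 .
\]
Dividing by $|R_2|/2\ge\eps L/4$ gives
\[
|R_2|\le(\delta+4/q+\eta+4\sigma/\eps)L+1\le(\delta+3\eta)L+1,
\]
which contradicts~\eqref{eq:R2}.
\end{proof}

We also need a simpler forbidden structure.

\begin{lemma}\label{lem:bip}
With probability at least $1-2^{-L^2}$, there are no disjoint vertex sets of equal size $\ell\ge100L$ with at least $3\ell^2/4$ edges of $G$ between them.
\end{lemma}

\begin{proof}
By Hoeffding's inequality and a union bound, the probability that such sets exist is at most
\[
\sum_{\ell\ge100L}n^{2\ell}e^{-\ell^2/8}\le\sum_{\ell\ge100L}2^{-\ell^2/10}\le2^{-L^2}.\qedhere
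\]
\end{proof}

Call $G$ \emph{typical} if it satisfies the conclusion of Lemma~\ref{lem:bip}, and also that of Proposition~\ref{prop:forbid} for each $F\in\{E_1,\dots,E_P\}$. Then $G\sim G(n,1/2)$ is typical except with probability $(P+1)2^{-L^2}$.

\subsection{Stability within a Cell}

We next show that critical cliques are rarely found inside a cell, by any rule at all.

\begin{proposition}\label{prop:stable}
Fix a cell whose disclosed set satisfies $|H|\le n^\delta L^4$. Fix players $i\ne j$ and any map $G\mapsto K(G)$ from graphs to $k$-sets. If $G$ is uniform in the cell, then
\[
\prob\big[\text{$G$ is typical and $K(G)$ is an $(H,i,j)$-critical clique of $G$}\big]\le2^{-2\xi L^2}.
\]
\end{proposition}

\begin{proof}
Condition on the inputs of all players other than $i$ and $j$. The inputs $X$ of player $i$ and $Y$ of player $j$ are independent and uniform on $\cA_i$ and $\cA_j$. Write $G(X,Y)$ for the resulting graph and $K=K(X,Y)$ for the resulting set. Let $\cE\subseteq\cA_i\times\cA_j$ be the event in the statement.

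\emph{Step 1: separating the two inputs.} If $(X,Y)\in\cE$, then $K\setminus K_j$ is $(E_j,H)$-admissible in $G(X,Y)$, by Definition~\ref{def:crit} and the definition of $K_j$. Admissibility does not involve the edges in $E_j$, so the family of such admissible sets depends only on $X$. By typicality, for each $X$ the set $K\setminus K_j$ takes at most $2^{\xi L^2}$ values as $Y$ ranges over the inputs with $(X,Y)\in\cE$. Choose one of these values $A(X)$ uniformly at random, or put $A(X)=\emptyset$ if there is none. Independently, choose a value $B(Y)$ of $K\setminus K_i$ for each $Y$ in the same way. Let
\[
\cE'=\{(X,Y)\in\cE:\ K\setminus K_j=A(X)\text{ and }K\setminus K_i=B(Y)\}.
\]
Each point of $\cE$ belongs to $\cE'$ with probability at least $2^{-2\xi L^2}$. So we can fix the functions $A$ and $B$ such that
\begin{equation}\label{eq:rho}
\rho:=\prob[\cE']\ge2^{-2\xi L^2}\,\prob[\cE].
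\end{equation}
On $\cE'$, the clique $K$ consists of $A(X)\cup B(Y)$ and at most $\kappa L$ further vertices.

Now draw independent copies $X_1,\dots,X_m$ of $X$ and $Y_1,\dots,Y_m$ of $Y$. Let $\mathcal G$ be the event that $(X_a,Y_b)\in\cE'$ for all $a,b\in[m]$. Two applications of Jensen's inequality give
\begin{equation}\label{eq:grid}
\prob[\mathcal G]\ge\rho^{m^2}.
\end{equation}
Put $A^*=\bigcup_aA(X_a)$ and $B^*=\bigcup_bB(Y_b)$.

\emph{Step 2: each rung has many new vertices.} Fix $a$, and condition on $Y_1$ and $X_1,\dots,X_{a-1}$. Let $W=\bigcup_{a'<a}A(X_{a'})$. Suppose that $(X_a,Y_1)\in\cE'$ and $|A(X_a)\setminus W|\le\kappa L$. Then $K(X_a,Y_1)$ has at most $2\kappa L$ vertices outside the fixed set $W\cup B(Y_1)$, which has size at most $3mL$. This leaves at most $2^{3mL}(n+1)^{2\kappa L}$ possibilities for $K(X_a,Y_1)$.

By Definition~\ref{def:crit}(ii), each relevant possibility has at least $8\kappa L^2$ pairs in $E_i\setminus H$, and $X_a$ must contain all of them. By Definition~\ref{def:cell}, the supposed event has probability at most
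\[
2^{3mL}(n+1)^{2\kappa L}\,2^{-4\kappa L^2}\le2^{-\kappa L^2}.
\]
The same argument applies to the sets $B(Y_b)$. Hence, outside an event of probability $2m\cdot2^{-\kappa L^2}$, the event $\mathcal G$ implies
\begin{equation}\label{eq:grow}
|A^*|\ge m\kappa L\qquad\text{and}\qquad|B^*|\ge m\kappa L .
\end{equation}

\emph{Step 3: few pairs between the ladders are undisclosed.} For a vertex set $S$, let $U(S)$ be the set of pairs in $E_i\setminus H$ that have one endpoint in $S$ and the other in $B^*$. The set $B^*$ is independent of $X_a$. By Definition~\ref{def:cell}, the probability that some $S$ with $|S|\le3L$ satisfies both $|U(S)|\ge8L^2$ and $U(S)\subseteq X_a$ is at most
\[
(n+1)^{3L}2^{-4L^2}\le2^{-L^2/2}.
\]
On $\mathcal G$, the set $A(X_a)\cup B(Y_b)$ is a clique of $G(X_a,Y_b)$ for every $b$, and so $U(A(X_a))\subseteq X_a$. Sum over $a$, and argue symmetrically for player $j$. Outside an event of probability $2m\cdot2^{-L^2/2}$, the event $\mathcal G$ implies that
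\begin{equation}\label{eq:few}
\text{at most $16mL^2$ pairs between $A^*$ and $B^*$ lie in $(E_i\cup E_j)\setminus H$.}
\end{equation}

\emph{Step 4: a forbidden structure.} Suppose that $\mathcal G$, \eqref{eq:grow} and~\eqref{eq:few} all hold. Choose disjoint subsets of $A^*$ and $B^*$, each of size $\ell=\lfloor m\kappa L/2\rfloor$. By~\eqref{eq:const}, we have $\ell\ge100L$ and $\ell^2\ge80mL^2$.

Every pair between the two subsets is an edge of some $G(X_a,Y_b)$. If it lies in $H$ or is held by a third player, then it is also an edge of $G(X_1,Y_1)$. By~\eqref{eq:few}, the graph $G(X_1,Y_1)$ has at least $\ell^2-16mL^2\ge3\ell^2/4$ edges between the two subsets. This is impossible, since that graph is typical.

Thus $\mathcal G$ is contained in the union of the events excluded in Steps 2 and 3. By~\eqref{eq:grid},
\[
\rho^{m^2}\le2m\big(2^{-\kappa L^2}+2^{-L^2/2}\big)\le2^{-\kappa L^2/2}.
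\]
So $\rho\le2^{-4\xi L^2}$, and~\eqref{eq:rho} gives $\prob[\cE]\le2^{-2\xi L^2}$. Averaging over the other players' inputs completes the proof.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Pad the protocol so that it writes exactly $C=\lfloor Pn^\delta\rfloor$ bits, and apply Lemma~\ref{lem:path}. Note that $2CL^3\le n^\delta L^4$. If the output $K$ is a balanced clique, then by Lemma~\ref{lem:crit} at least one of the following events occurs:
\begin{enumerate}
\item[(i)] $G$ is not typical, or $|H_C|>n^\delta L^4$;
\item[(ii)] $K$ is a clique and more than $\eta L^2$ of its pairs lie outside $H_C$;
\item[(iii)] $G$ is typical, and for some $t,i,j$ we have that $|H_t|\le n^\delta L^4$ and $K$ is an $(H_t,i,j)$-critical clique.
\end{enumerate}
Event (i) has probability at most $(P+1)2^{-L^2}+2C\cdot2^{-L^3}$. The output is constant on each cell of $\cP_C$, so Definition~\ref{def:cell} and the independence of the inputs bound the probability of (ii) by $2^{-\eta L^2/2}$. For (iii), fix $t,i,j$ and apply Proposition~\ref{prop:stable} to each cell of $\cP_t$. A union bound gives probability at most $CP^2\,2^{-2\xi L^2}$. Since $C=2^{O(L)}$, these bounds sum to at most $2^{-\xi L^2}$.
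\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:linear}]
By conditioning on the seed, we may assume that the algorithm is deterministic. We may also assume that it always outputs a $k$-set, by truncating larger outputs and replacing smaller ones arbitrarily. In the case of linear queries, fix any order of the pairs.

Cut the order into $P$ consecutive intervals $E_1,\dots,E_P$. For each such choice, the output of the algorithm is computed by a protocol that writes at most $Pn^\delta$ bits. For a streaming algorithm, the players take turns running it on their intervals, and each writes the resulting state on the board. This uses $Prs$ bits. For a query algorithm, each player writes its partial sum for each query. This uses $PQb$ bits.

There are at most $n^{2P}$ ways to place the cuts. Every $k$-set is balanced for at least one of them, since we can give each interval at most $\lceil\binom k2/P\rceil\le5L^2/P$ of its pairs. By Theorem~\ref{thm:protocol} and a union bound, the output is a clique with probability at most
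\[
n^{2P}2^{-\xi L^2}\le2^{-\xi L^2/2}.
\]
This proves both theorems with $c=\xi/2$, which depends only on $\eps$.
\end{proof}

\section{Proof of Achievability}

We use the classical fact that, as $w\to\infty$, the graph $G(w,1/2)$ contains a clique of size $(2-o(1))\log w$ with probability $1-o(1)$~\cite{BE,Mat}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\lfloor(1-\delta/2)L\rfloor$ and $w=\lfloor n^{\delta/2}/L\rfloor$. Both algorithms first find a clique $D$ of size $d$ among the vertices $v\le n/2$. They then let $W$ consist of the first $w$ vertices $v>n/2$ that are adjacent to all of $D$, and they store the graph induced on $W$. The output is $D$ together with a largest clique in $W$.

Given $D$, the number of its common neighbors $v>n/2$ is binomial with mean at least $n^{\delta/2}/2$. So $W$ exists with probability $1-o(1)$. The choice of $W$ does not depend on the pairs inside it, so it induces a copy of $G(w,1/2)$. With probability $1-o(1)$, the output therefore has size
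\[
d+(2-o(1))\log w=(1+\delta/2-o(1))L .
\]
Storing $D$, $W$ and the graph on $W$ takes $w^2+O(wL+L^2)=o(n^\delta)$ bits.

For (a), find $D$ greedily. The expected number of vertices scanned is at most $\sum_{a<d}2^a<n^{1-\delta/2}$, so this phase ends before vertex $n/2$ with probability $1-o(1)$. When a later vertex arrives, record its adjacencies to $D$ and to the current set $W$. Keep this record if the vertex joins $W$, and erase it otherwise. One pass suffices.

For (b), use the first pass to store the graph on $[w]$. Since $\delta\ge1$, it contains a clique $D$ of size $d\le L/2$ with probability $1-o(1)$. In the second pass, use one bit per vertex to record whether that vertex has a non-neighbor in $D$. This determines $W$, and the third pass stores the graph on $W$. The memory used is $n+o(n^\delta)=O(n^\delta)$.
\end{proof}

\end{document}
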